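# Nonextensive methods and QCD: the entropic index at high energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the energy dependence of the entropic index $q$ that describes transverse momentum spectra in $e^+e^-$ annihilation. A sum rule expresses $q$ through the mean jet broadening and the multiplicity $M$, both of which evolve with the energy $E$ in a way known from QCD. The resulting formula contains neither a crossover energy nor a postulated limit. It agrees to within 0.03 with the values fitted between 14 and 161 GeV, and predicts $q\approx1.27$ at 500 GeV. From two standard perturbative results we prove that $1/(q-1)\simeq2+\ln M/\ln E$ at large $E$, for every choice of event axis. Hence $q$ tends to $3/2$ and not to $11/9$. In the double logarithmic cascade, maximum likelihood fits with a free temperature have the same limit, and the temperature fluctuations are log-normal instead of $\chi^2$. The saturation that was read as a possible sign of six compactified dimensions does not occur.

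## 1 Introduction

Extremizing the Tsallis entropies [1]
$$S_q=\frac{1}{q-1}\Big(1-\sum_ip_i^q\Big)\tag{1}$$
replaces the Boltzmann factor by a power law. For $q>1$ the same power law arises when the inverse temperature has a $\chi^2$ distribution with $n=2/(q-1)$ degrees of freedom [2,3]. The formalism does not fix $q$, which has to come from the dynamics.

For $e^+e^-$ annihilation, Bediaga et al. [4] fitted transverse momentum spectra with a $q$-generalization of Hagedorn's distribution [5]. Beck [6] reduced it to
$$w_{q,T}(p_T)\propto u^{3/2}\big(1+(q-1)u\big)^{-\frac q{q-1}+\frac12},\qquad u=p_T/T,\tag{2}$$
with $T=(1-q/3)p_T^*$ and $p_T^*=180$ MeV, and proposed
$$q(E)=\frac{11-e^{-E/E_0}}{9+e^{-E/E_0}},\qquad E_0=45.6\ \text{GeV}.\tag{3}$$
The scale $E_0$ was fitted. The limit $11/9$ came from demanding a finite variance and an integer or half-integer exponent. In [3], eq. (3) was extrapolated to $E\to\infty$, where $n=9$ was tentatively identified with the number of space dimensions, and down to the recombination temperature.

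Several authors have since tried to obtain $q$ from field theory. Hard scattering explains the power law in $pp$ collisions [7] and suggests $q=5/4$ there [8]. A thermofractal argument gives $q=8/7$ [9], and QCD-motivated energy dependences were fitted in [10]. Closest to our approach, Urmossy and Jakovác [11] matched moments of jet energy spectra in $\phi^3$ theory and found $q\to4/3$, in a different convention. To our knowledge, no derivation of $q(E)$ from QCD exists for the spectra (2).

In this paper we give one. It rests on the old observation that gluon radiation broadens jets [12]. Section 3 contains the formula that replaces eq. (3), and section 4 its high energy behaviour. Both take as input the perturbative results quoted in section 2. Sections 5 and 6 treat the temperature fluctuations and maximum likelihood fits in the double logarithmic approximation. The last section returns to the two extrapolations.

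## 2 Multiplicity and transverse momentum in QCD

Consider the charged hadrons in $e^+e^-\to q\bar q\to$ hadrons, without electroweak radiation. Transverse momenta refer to an axis that may depend on the event in any way. Let $M$ be the mean number of these hadrons, and $S$ the mean of $\sum p_T$ per event. Brackets denote averages over the normalized inclusive spectrum. Then
$$\langle p_T\rangle=S/M,\qquad S\le E,\qquad x:=2p_T/E\le1.\tag{4}$$
We write $Y=\ln(E/\Lambda)$, so that $\alpha_s\simeq2\pi/(\beta_0Y)$ with $\beta_0=11-2n_f/3$.

Our first input is the growth of the multiplicity [13,14],
$$M=\text{const}\cdot\alpha_s^{\frac14+\frac{10n_f}{27\beta_0}}\exp\Big(\frac1{\beta_0}\sqrt{\frac{96\pi}{\alpha_s}}\Big)\big(1+O(\sqrt{\alpha_s})\big).\tag{5}$$
In particular, $\ln M=\sqrt{48Y/\beta_0}+O(\ln Y)$.

The second input is a lower bound on $S$. Let $\theta_{ij}$ be the angle between two hadrons, and $\theta_i$ the angle of hadron $i$ to the axis. The sine of the angle between two lines obeys the triangle inequality, because it is proportional to the distance between their projection matrices. So $\sin^2\theta_{ij}\le\sin\theta_i+\sin\theta_j$. Together with $\sum|\mathbf p_i|\le E$ this gives, in every event and for every axis,
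$$\sum_{i,j}|\mathbf p_i||\mathbf p_j|\sin^2\theta_{ij}\le2E\sum_ip_{T,i}.\tag{6}$$

The left-hand side does not involve the axis and is infrared safe at the parton level. Summed over all hadrons it equals $\frac23CE^2$, up to mass corrections. Here $C$ is the $C$-parameter, whose mean is $1.375\,\alpha_s+O(\alpha_s^2)$ [15].

For charged hadrons, each pair of partons is weighted by the product of their mean charged energy fractions [16]. These fractions are close to 0.6, and leading order evolution only replaces them by weighted averages of each other. Therefore
$$S\ge\text{const}\cdot\alpha_sE\tag{7}$$
at large $E$, with a positive constant that does not depend on the axis.

## 3 Application to $e^+e^-$ annihilation

We normalize the density (2) on the kinematic range $0<p_T<E/2$ and allow $1<q\le2$. All moments are then finite, so the variance imposes no bound on $q$. Put
$$a=\frac52,\qquad b=\frac1{q-1}-2,\qquad z=(q-1)u,\qquad Z=\frac{(q-1)E}{2T}.\tag{8}$$
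The density of $z$ is proportional to $z^{a-1}(1+z)^{-a-b}$ on $(0,Z)$. The values $q=11/9,\ 4/3,\ 3/2$ correspond to $b=5/2,\ 1,\ 0$. Without the cutoff one has, for $b>s>0$ [6],
$$\langle p_T^s\rangle_\infty=T^s(b+2)^s\,\frac{\Gamma(a+s)\Gamma(b-s)}{\Gamma(a)\Gamma(b)},\qquad\langle p_T\rangle_\infty=\frac{5T}{2(4-3q)}.\tag{9}$$

Now require that $w_{q,T}$ has the correct mean $S/M$, and suppose first that $q<4/3$. For $k=0,1$, let $\epsilon_k$ be the fraction of $\int_0^\infty z^{a+k-1}(1+z)^{-a-b}dz$ that lies beyond $Z$. The cutoff multiplies the mean by $1-\epsilon:=(1-\epsilon_1)/(1-\epsilon_0)$. Since $0\le\epsilon_0\le\epsilon_1$, we have $0\le\epsilon\le\epsilon_1$. Bounding the integrand for $k=1$ by $z^{-b}$, we obtain
$$q=\frac43-(1-\epsilon)\frac{5TM}{6S},\qquad0\le\epsilon\le\frac{Z^{1-b}}{(b-1)B(\frac72,b-1)},\tag{10}$$
where $B$ is the beta function. Hence at every energy
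$$q\ge\frac43-\frac{5TM}{6S},\tag{11}$$
the case $q\ge4/3$ being trivial.

For the thrust axis, $S$ is given by the mean total jet broadening $B_T$ [17]. We have $S=2fEB_T$, where $f$ is the share of the charged hadrons. Inserting $T=(1-q/3)p_T^*$ in eq. (10) and dropping $\epsilon$ gives
$$\boxed{\;q(E)=\frac{24R-15}{18R-5},\qquad R=\frac{\langle p_T\rangle}{p_T^*}=\frac{2fE\,B_T(E)}{p_T^*\,M(E)}\;}\tag{12}$$
This is the replacement for eq. (3). Of the constants in [6], only $p_T^*$ remains. By eq. (11), the formula is also a strict lower bound whenever $R>5/18$. In particular, $q$ exceeds $11/9$ as soon as $\langle p_T\rangle>0.8$ GeV.

The table evaluates eq. (12), with $f$ approximated by the charged energy fraction 0.6. The first five rows use rounded measured values of $B_T$ [18] and $M$ [14,19], with $B_T$ at 161 GeV interpolated. The last two rows are extrapolated from 206 GeV, using eq. (5), $B_T\propto\alpha_s$, $n_f=5$ and $\Lambda=0.09$ GeV.

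| $E$ (GeV) | $B_T$ | $M$ | $S/M$ (GeV) | $q$, eq. (12) | $q$, eq. (3) | $q$, fit [4] |
|---|---|---|---|---|---|---|
| 14 | 0.19 | 9.3 | 0.343 | 1.049 | 1.054 | 1.020 |
| 35 | 0.14 | 13.6 | 0.432 | 1.115 | 1.113 | 1.123 (34 GeV) |
| 91.2 | 0.109 | 20.9 | 0.571 | 1.173 | 1.189 | 1.194 |
| 161 | 0.098 | 25.4 | 0.745 | 1.213 | 1.215 | 1.215 |
| 206 | 0.094 | 27.8 | 0.836 | 1.227 | 1.220 | – |
| 500 | 0.084 | 39 | 1.29 | 1.266 | 1.222 | – |
| 1000 | 0.078 | 50 | 1.87 | 1.288 | 1.222 | – |

The correction $\epsilon$ shifts no entry by more than 0.005. A 5% error in $R$ changes $q$ by 0.017 at 14 GeV and by 0.006 at 206 GeV. The fits in [4] used the sphericity axis, so exact agreement is not expected.

Where eq. (3) has been tested, eq. (12) reproduces it to within 0.02 without being adjusted to any fitted value of $q$. The two formulas cannot be told apart at LEP energies, but they differ clearly at 500 GeV.

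One can also work with the unapproximated massless form used in [4]. There $|\mathbf p|$ has the density above with $a=3$, and $p_T=|\mathbf p|\sin\theta$ with an independent isotropic angle. The constant $5/6$ in eq. (10) then becomes $\pi/4$. With the temperatures fitted in [4], the first four rows give $q=1.036,\ 1.124,\ 1.183,\ 1.217$.

## 4 The limit $E\to\infty$

The cutoff cannot be neglected once $q$ approaches $4/3$, and the limit of $q$ lies beyond that value. We derive it under the assumptions
$$S\ge EY^{-c},\qquad\frac{\ln M}{\ln Y}\to\infty,\qquad\limsup\frac{\ln M}{Y}<1,\tag{13}$$
where $c$ is any constant. In QCD these follow from eqs. (5) and (7). The temperature may vary arbitrarily between two positive constants.

We will show that *every $w_{q,T}$ that reproduces $\langle p_T\rangle$, even if only up to a fixed power of $Y$, satisfies*
$$\boxed{\;\frac1{q-1}=2+\frac{\ln M}{Y}+O\Big(\frac{\ln Y}{Y}\Big)\;}\tag{14}$$
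*If $\ln M=o(Y)$ and any other moment $\langle p_T^s\rangle$ with fixed $s>0$ is matched instead, then*
$$\min(1,s)\ln M-O(\ln Y)\le bY\le\max(1,s)\ln M+O(\ln Y).\tag{15}$$

Consider first the true spectrum. By eqs. (4) and (13), $2Y^{-c}/M\le\langle x\rangle\le2/M$, so that
$$-\ln\langle x\rangle=\ln M+O(\ln Y).$$
Since $0\le x\le1$, Jensen's inequality places $\langle x^s\rangle$ between $\langle x\rangle$ and $\langle x\rangle^s$. Thus $-\ln\langle x^s\rangle$ lies between the two bounds in eq. (15). In both cases it is much larger than $\ln Y$, and smaller than $(s-\delta)Y$ for some $\delta>0$.

Next consider the model. For $b>s+1$, eq. (9) shows that $\langle p_T^s\rangle_\infty$ is uniformly bounded, and the cutoff only lowers it. Then $\langle x^s\rangle_{q,T}=O(e^{-sY})$, which is too small.

For $-1\le b\le s+1$ we have $\ln Z=Y+O(1)$. For $r=0$ and $r=s$ put
$$I_r=\int_0^Zz^{a+r-1}(1+z)^{-a-b}dz.$$
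The interval $(0,1)$ contributes an amount of order one. For $z\ge1$ the integrand equals $z^{r-b-1}$ up to bounded factors. Therefore, uniformly in $b$,
$$c_1Z^{\max(r-b,0)}\le I_r\le c_2\,Y\,Z^{\max(r-b,0)}$$
with positive constants $c_1,c_2$. As $\langle x^s\rangle_{q,T}=I_s/(Z^sI_0)$, it follows that
$$-\ln\langle x^s\rangle_{q,T}=Y\min\big(\max(b,0),s\big)+O(\ln Y).\tag{16}$$

Comparison with the true spectrum excludes $b\le0$ and $b\ge s$. In the remaining range eq. (16) gives eq. (15), and for $s=1$ it gives eq. (14). The same estimates and continuity in $q$ show that, at fixed $T$, an exactly matching $q$ exists for all large $E$. The proof also covers the form used in [4], cut off at $|\mathbf p|=E/2$, since the value of $a$ and the factor $\langle\sin^s\theta\rangle$ only affect constants.

In QCD, eqs. (5) and (14) give $b=\sqrt{48/(\beta_0Y)}+O(\ln Y/Y)$. Expanding $q=1+1/(2+b)$ we arrive at
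$$q(E)=\frac32-\sqrt{\frac{3\alpha_s(E)}{2\pi}}+O\Big(\alpha_s\ln\frac1{\alpha_s}\Big).\tag{17}$$
By eq. (15), the limit $3/2$ and the order $\sqrt{\alpha_s}$ of the correction are the same for all positive moments. The convergence is very slow, and at collider energies one should use eq. (12).

The failure of $11/9$ is not a small effect. By eq. (9), a spectrum with $q\le11/9$ carries a total transverse momentum of at most $7.5\,TM$. This is a fraction $E^{-1+o(1)}$ of what eq. (7) demands.

Nor does the conclusion depend on the details of eq. (5). If $M\sim E^\mu$ with $0<\mu<1$, eq. (14) gives
$$q(\infty)=\frac{3+\mu}{2+\mu}>\frac43.$$
The empirical exponent $\mu=5/11$ of [3,6] would itself lead to $38/27$.

## 5 Fluctuations of temperature in the parton cascade

Let us now ask which temperature fluctuations QCD actually generates. For the bulk of the spectrum we use the standard double logarithmic cascade with running coupling [20], defined as follows.

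A parton of energy $k$ that may radiate up to an angle $\Theta$ has hardness $y=\ln(2k\Theta/\Lambda)$. A gluon emits gluons with energy fraction $e^{-\ell}$ at angle $e^{-\eta}\Theta$, where $\ell,\eta>0$. Their mean number is
$$\frac{g}{y'}\,d\ell\,d\eta,\qquad y'=y-\ell-\eta\ge y_0>0,\qquad g=12/\beta_0.$$
Each emitted gluon continues in the same way with hardness $y'$. The two quarks start with hardness $Y$ and radiate with an extra factor $4/9$. Recoil is neglected and every gluon counts as a hadron. Its angle to the axis is that of its ancestor emitted by the quark. In particular, $p_T\ge\Lambda e^{y_0}/2$.

Let $D_s(y)$ be the mean sum of the $s$-th powers of the energy fractions of a gluon and its descendants. Then
$$D_s(y)=1+\int_{y_0}^ydy'\,\frac g{y'}D_s(y')\int_0^{y-y'}e^{-s\ell}d\ell.\tag{18}$$
So $D_s\ge1$ and $D_s''+sD_s'=(g/y)D_s$, with $D_s(y_0)=1$ and $D_s'(y_0)=0$. Writing $t=\ell+\eta$ for the emission from the quark, we get
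$$M\langle x^s\rangle=\frac89\int_0^{Y-y_0}t\,e^{-st}\frac g{Y-t}D_s(Y-t)\,dt.\tag{19}$$

We need the following fact: *as $E\to\infty$,*
$$\frac{\ln x+Y/2}{\sigma},\qquad\sigma^2=\frac{Y^{3/2}}{6\sqrt g},\tag{20}$$
*converges to a standard Gaussian, together with all its moments.* This is the transverse analogue of the known hump-backed plateau [20,21], and transverse spectra of the cascade were computed in [22]. We include a proof, because the next section depends on this precise form.

The equation for $D_0$ is solved by $\sqrt y$ times modified Bessel functions of $2\sqrt{gy}$. Since $D_0\ge1$, the growing solution is present, and $D_0\sim\text{const}\cdot y^{1/4}e^{2\sqrt{gy}}$. Hence $\int_{y_0}^\infty D_0^{-2}<\infty$, and
$$J(y):=D_0(y)^{-2}\int_{y_0}^yD_0^2\sim\tfrac12\sqrt{y/g}.$$

Fix a real $\tau$ and set $s=\tau/\sigma=O(Y^{-3/4})$. Write $D_s=e^{-s(y-y_0)/2}D_0h$ and $\rho=h'/h$. The differential equation becomes
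$$(D_0^2\rho)'=D_0^2\Big(\frac{s^2}4-\rho^2\Big),\qquad\rho(y_0)=\frac s2.\tag{21}$$
Since $D_0'\ge0$, the solution cannot leave the interval $|\rho|\le|s|/2$. The bracket in eq. (21) therefore lies between $0$ and $s^2/4$, which gives
$$|\rho|\le\frac{|s|}{2D_0^2}+\frac{s^2J}4.$$
Insert this bound for the term $\rho^2$ and integrate eq. (21) twice. Uniformly for $y_0\le y\le Y$, we find
$$\ln h(y)=\frac{s^2}4\int_{y_0}^yJ+O\big(|s|+s^4Y^{5/2}\big)=\frac{\tau^2}2\Big(\frac yY\Big)^{3/2}+o(1).\tag{22}$$

Dividing eq. (19) by its value at $s=0$ gives
$$e^{s(Y-y_0)/2}\langle x^s\rangle=\int e^{-st/2}h(Y-t)\,dP(t),\qquad dP=\frac{g\,t\,D_0(Y-t)\,dt}{(Y-t)(D_0(Y)-1)},\tag{23}$$
where $P$ is a probability measure by eq. (18).

For large $Y$, the function $y^{-3/4}e^{\sqrt{gy}}$ on $[y_0,Y]$ is largest at $Y$. Also $\sqrt{Y-t}\le\sqrt Y-t/(2\sqrt Y)$. In the variable $v=t/\sqrt Y$ we thus have
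$$dP\le\text{const}\cdot v\,e^{-v\sqrt g/2}dv.$$
Because $st=v\cdot O(Y^{-1/4})$ and $h$ is bounded, dominated convergence shows that eq. (23) tends to $e^{\tau^2/2}$. This holds for every real $\tau$, which proves the statement (20).

Now try to describe the spectrum by a mixture of Hagedorn spectra. This means $p_T=Tu$, where $u$ has density $\propto u^{3/2}e^{-u}$ and $T$ is an independent random temperature. For $b>0$, eq. (2) without cutoff is such a mixture, with $1/T$ gamma distributed with shape $b$.

The variable $\ln u$ is of order one, while $\sigma\to\infty$. So the distribution function of the mixture approaches that of the cascade uniformly if and only if
$$\frac{\ln\big(T/\sqrt{E\Lambda}\big)}{\sigma}\ \longrightarrow\ \text{standard Gaussian}.\tag{24}$$
This is a superstatistics of the log-normal type [23], with both parameters fixed by QCD.

No gamma distribution of $1/T$ satisfies eq. (24). If its shape stays away from zero, $\ln T$ has bounded variance. If the shape $b$ tends to zero, $b\ln T$ converges, after a shift, to an exponential variable and not to a Gaussian one. At very high energies $q$ is therefore an effective parameter, and one has to check that its limit does not depend on the use of moments.

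## 6 Fits with a free temperature

Let $\xi=\ln x\le0$. The model density of $\xi$ is $\varphi_{q,T}\propto z^a(1+z)^{-a-b}$ with $z=Ze^\xi$. For large event samples, a maximum likelihood fit over the whole kinematic range maximizes $L(q,T)=\langle\ln\varphi_{q,T}\rangle$. We now allow all $T>0$ and all $1<q\le2$.

Let $\Delta=\min_m\langle|\xi-m|\rangle$ be the logarithmic width of the true spectrum. Assume that $\Delta/\ln Y\to\infty$ and that $\langle\ln(1+2\Lambda/p_T)\rangle$ is bounded. We will show that *every pair with $L(q,T)\ge L(3/2,\Lambda)$, and hence every maximizer, obeys*
$$\Big|q-\frac32\Big|=O\Big(\frac{\ln Y}{\Delta}\Big).\tag{25}$$

The logarithmic slope of the model density is
$$\psi:=(\ln\varphi)'=\frac{a-bz}{1+z}.$$
It decreases with $\xi$ and is at most $a$. Thus $\varphi(\xi')\ge\varphi(\xi)e^{-a(\xi-\xi')}$ for $\xi'<\xi$, and integration over $\xi'$ gives $\varphi\le a$.

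If $b\le0$, then $\psi\ge|b|$ everywhere, and we put $m=0$. If $b>0$, the slope vanishes at a point $\xi_*$, possibly beyond the cutoff, and we put $m=\min(\xi_*,0)$. With $v=\xi-\xi_*$,
$$\psi=\frac{ab(1-e^v)}{b+ae^v},\qquad\text{so}\qquad|\psi|\ge(1-e^{-1})\frac{ab}{a+b}\quad\text{for }|v|\ge1.$$
In both cases, with $k=\frac25\min(|b|,1)$,
$$\varphi(\xi)\le a\,e^{-k(|\xi-m|-1)},\qquad L(q,T)\le\ln a+k-k\Delta.\tag{26}$$

On the other hand, for $q=3/2$ and $T=\Lambda$ the normalization integral is at most $1/a+\ln Z\le Y$. Hence
$$L(3/2,\Lambda)\ge-\ln Y-a\langle\ln(1+2\Lambda/p_T)\rangle.$$
Combining this with eq. (26) gives $k\Delta\le\ln Y+O(1)$. So $|b|=O(\ln Y/\Delta)$, and eq. (25) follows from $|q-3/2|\le|b|/2$.

In the cascade of section 5, $p_T$ is bounded from below, and (20) gives $\Delta\sim\sigma\sqrt{2/\pi}$. Both assumptions hold, and the maximum likelihood index is
$$q=\frac32+O\big(Y^{-3/4}\ln Y\big).\tag{27}$$
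The rate differs from that in eq. (17), as can happen when the fitted form is not exact. The limit is the same.

## 7 Compactified dimensions

The argument for extra dimensions in [3] identifies $n=2/(q-1)$ at the highest energies with the number of space dimensions. According to eq. (14),
$$n(E)=4+\frac{2\ln M}{Y}+O\Big(\frac{\ln Y}Y\Big).\tag{28}$$
Asymptotically, then, $n$ measures the growth of the multiplicity, and in QCD it tends to 4.

Eq. (12), which uses only four-dimensional physics, shows that $n$ passes through 9 near 200 GeV and continues to fall, to about 7.5 at 500 GeV. A value close to $11/9$ appears in the data because the LEP energy range happens to end there. The crossover scale $E_0$ needs no electroweak explanation either, since the same curve follows from jet broadening and multiplicity.

The other extrapolation in [3], to the fluctuations of the microwave background, used the linear behaviour $q-1\simeq E/(5E_0)$ of eq. (3) at $E\approx1$ eV. Eq. (12) reaches $q=1$ already at $\langle p_T\rangle=0.3$ GeV, somewhat below the lowest energy in the table. The annihilation data therefore give no support to that linear law.

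Ref. [3] proposed measurements at higher energies as the test of its picture. For that test, eq. (12) predicts $q\approx1.27$ at 500 GeV and $q\approx1.29$ at 1 TeV, in place of 1.222.
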